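\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,cite,indentfirst,hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Shadows of Rotating Black Holes in Einstein-Bel-Robinson Gravity up to Extremality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shadows in Einstein-Bel-Robinson gravity are known analytically for static and slowly rotating black holes, and by ray tracing at a few larger spins. We derive the shadow of the asymptotically flat black hole for every spin and inclination, at first order in the coupling $\beta$. The displacement of its boundary is a single integral of an elementary function along a Kerr ray. At the two edges seen by an equatorial observer, the displacement is itself elementary. We prove that, with a suitable spin parameter, it stays uniformly bounded up to extremality, where the straight side of the shadow lies at $L/E=2M-16\beta/(5M^5)$. At fixed mass and angular momentum it diverges, and we find the exact profile of the divergence. We also obtain the shadow of the AdS black hole to first order in spin, and we treat the energy emission rate and a surrounding plasma.
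\end{abstract}

\section{Introduction}

The images of M87$^*$ and Sgr A$^*$ \cite{EHT} have made the black hole shadow a tool for testing gravity. Its boundary is formed by the rays that, traced backwards from the observer, approach a bound photon orbit. Synge found this curve for the Schwarzschild black hole \cite{Synge}. Bardeen found it for Kerr and showed that one side becomes straight at maximal spin \cite{Bardeen}. That straight side is the image of the near-horizon region \cite{GLS}.

Higher-curvature terms deform this picture. Einstein-Bel-Robinson (EBR) gravity adds to the Einstein-Hilbert action the quartic term considered by Ketov \cite{Ketov}. Hamil and L\"utf\"uo\u{g}lu \cite{HL} studied the shadow, the emission rate and the plasma effects of its static AdS black hole, using a metric with a single unknown function. The current version of the work of Sajadi et al.\ \cite{Sajadi} shows that the field equations require two functions. Geodesics of the static solution were examined in \cite{Phys}, and the asymptotically flat shadow was extended to first order in spin in \cite{SPM}.

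Faster rotation in higher-curvature gravity has been treated by spin expansions \cite{CKMS,CR} and numerically \cite{Fernandes}. Shadows have been computed by expansion about Schwarzschild \cite{KG} and by ray tracing \cite{AMP}. The closest work to ours is that of Li, Hu and Yunes \cite{LHY}, which builds on \cite{HLY}. They found closed-form first-order metrics at subextremal spin for a family of interactions that includes the EBR term. They then traced rays numerically for an equatorial observer at $a/M=0.7$, $0.9$ and $0.9999$. They point out that their construction does not guarantee control of the extremal limit.

In this paper we determine the shadow analytically and control its first-order correction in that limit. For $\Lambda=0$ our main results are:
\begin{itemize}
\item the displacement of the whole boundary for any spin and inclination, Eq.~\eqref{main}, with the elementary form \eqref{edge} at the equatorial edges;
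\item a bound on this displacement that is uniform in spin and inclination, Eq.~\eqref{uniform}, and the position of the straight side at extremality, Eq.~\eqref{line};
\item the exact near-extremal divergence at fixed mass and angular momentum, Eqs.~\eqref{div} and \eqref{profile}.
\end{itemize}
These rest on a short new representation of the metric, whose dependence on spin can be estimated directly. At subextremal spin the geometry itself is already contained in \cite{LHY}. All our results are of first order in $\beta$.

In Sec.~\ref{sec2} we construct the metric, and in Sec.~\ref{sec3} we derive its shadow. Sec.~\ref{sec4} restores the cosmological constant, to first order in spin. Secs.~\ref{sec5} and \ref{sec6} deal with the emission rate and the plasma, and the last section concludes.

\section{Rotating black hole in EBR gravity}\label{sec2}

With $G=1$, the action is
\begin{equation}
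\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2\Lambda+\beta(\mathcal G^2-\mathcal P^2)\big],
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet scalar and $\mathcal P={}^*R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$. We set $\Lambda=0$ until Sec.~\ref{sec4} and drop terms of order $\beta^2$ throughout. The background is Kerr in Boyer-Lindquist coordinates with $0<a<M$; the case $a=0$ follows by continuity. We write
\begin{gather}
x=\cos\theta,\qquad s=1-x^2,\qquad z=r-iax,\qquad \Sigma=z\bar z,\qquad \varrho=r-M,\nonumber\\
a=M\sin\gamma,\qquad \sigma=M\cos\gamma,\qquad r_\pm=M\pm\sigma,\qquad \Delta=\varrho^2-\sigma^2,\\
D=\Delta-a^2s=(z-M)(\bar z-M)-M^2 .\nonumber
\end{gather}

Let $C_+$ be one chiral half of the Weyl tensor, and let $\mathcal G_+=2C_{+\mu\nu\rho\sigma}C_+^{\mu\nu\rho\sigma}$. Then $\mathcal G^2-\mathcal P^2=\re\mathcal G_+^2$, up to terms quadratic in the Ricci tensor that do not contribute at our order. On a Ricci-flat background,
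\[
\delta(\sqrt{-g}\,\mathcal G_+)=-8\sqrt{-g}\,C_+^{\mu\rho\nu\sigma}\nabla_\rho\nabla_\sigma\delta g_{\mu\nu}.
\]
The linearized Einstein operator is real. The metric correction is therefore the real part of a complex solution of
\begin{equation}
R_{\mu\nu}-\tfrac14Rg_{\mu\nu}=-16\beta\,C_{+\mu\rho\nu\sigma}\nabla^\rho\nabla^\sigma\mathcal G_+,\qquad R=2\beta\,\mathcal G_+^2 .\label{eom}
\end{equation}

\paragraph{Reduction to one equation.}
Kerr is conformal to a complex K\"ahler metric and can be written in terms of a solution of the Toda equation \cite{Tod,GKS}. We show that this structure survives in Eq.~\eqref{eom}. The attempt is suggested by the solvability of chiral modifications of gravity in spherical symmetry \cite{KS}.

Take functions $b(\xi)$ and $q(\xi)$ with $qb''=2b$, and let $u(\xi,v)$ solve
\begin{equation}
u_{vv}+bF_\xi-b'F+2e^u=0,\qquad V=u_\xi/b,\qquad F=qVe^u .\label{toda}
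\end{equation}
The $\xi$-derivative of this equation is $V_{vv}+F_{\xi\xi}=0$. Hence there is a function $A$ with $A_\xi=-V_v$ and $A_v=F_\xi$. These are LeBrun's conditions \cite{LeBrun} for
\begin{equation}
\hat g=V d\xi^2+V^{-1}\vartheta^2+F(dv^2+d\varphi^2),\qquad \vartheta=-i\,dt+A\,d\varphi,
\end{equation}
to be K\"ahler, with K\"ahler form $\varpi=d\xi\wedge\vartheta+F\,dv\wedge d\varphi$ and Killing potential $\xi$. Here $d^c\xi=\vartheta/V$ and $d^cv=d\varphi$, and the Ricci form is $-\frac12dd^c\ln(qe^u)$. Differentiating $d^cu=b\vartheta+u_vd\varphi$ and using Eq.~\eqref{toda}, we get
\[
dd^cu=\Big(b'-\frac2{qV}\Big)\varpi+\frac2q\,d\xi\wedge d^c\xi .
\]
Let $\mathsf S_1,\mathsf S_2,\mathsf S_3$ be the trace-free parts of $\hat\nabla\hat\nabla\xi$, $\frac12[d\xi^2+(d^c\xi)^2]$ and $\frac12[d\xi^2-(d^c\xi)^2]$. The trace-free Ricci tensor and the scalar curvature of $\hat g$ are then
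\[
\widehat{\rm Ric}_0=-(\ln q)'\,\mathsf S_1-\Big[(\ln q)''+\frac2q\Big]\mathsf S_2,\qquad \hat R=-2b'-b(\ln q)'+\frac{2-q''}{qV}.
\]
We also have $|d\xi|^2=1/V$ and $\hat\Box\xi=b+(\ln q)'/V$. For $g=\chi(\xi)^{-2}\hat g$, the conformal transformation rules give
\begin{align}
{\rm Ric}_0&=\widehat{\rm Ric}_0+\frac{2\chi'}{\chi}\mathsf S_1+\frac{2\chi''}{\chi}(\mathsf S_2+\mathsf S_3),\\
\frac R{\chi^2}&=-2b'-\frac{bq'}q+\frac{6b\chi'}\chi+\frac1V\Big[\frac{2-q''}q+\frac{6q'\chi'}{q\chi}+\frac{6\chi''}\chi-\frac{12\chi'^2}{\chi^2}\Big].\label{scal}
\end{align}
Now choose
\begin{equation}
\ve=\tfrac{128}5\beta M^3\xi^9,\qquad b=-2M\xi^2(1-\ve),\qquad q=\xi^2(1+54\ve),\qquad \chi=\xi(1+7\ve),
\end{equation}
which satisfies $qb''=2b$. The bracket in Eq.~\eqref{scal} equals $(-5940+3672+3780-1512)\ve/\xi^2=0$, and we are left with
\begin{equation}
{\rm Ric}_0=-\frac{360\ve}{\xi}\mathsf S_1-\frac{1260\ve}{\xi^2}(2\mathsf S_2-\mathsf S_3),\qquad R=180M\xi^3\ve .\label{lhs}
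\end{equation}

The right-hand sides of Eq.~\eqref{eom} need the curvature only at $\beta=0$, where $\hat R=12M\xi$. The self-dual Weyl tensor of a K\"ahler metric has eigenvalues $\hat R/6$, $-\hat R/12$, $-\hat R/12$ \cite{Derd}. For the metric $g$, it follows that $\mathcal G_+=48M^2\xi^6$. It also follows that $C_+$ multiplies the Hermitian tensors $\mathsf S_1,\mathsf S_2$ by $2M\xi^3$ and the anti-Hermitian tensor $\mathsf S_3$ by $-M\xi^3$. The trace-free part of $\nabla\nabla\xi^6$ is $6\xi^5\mathsf S_1+42\xi^4(\mathsf S_2+\mathsf S_3)$. Inserting these in Eq.~\eqref{eom} gives exactly Eq.~\eqref{lhs}. Thus every solution of Eq.~\eqref{toda} solves all the field equations.

Next we substitute $\xi=z^{-1}(1+\frac92\ve)$, $e^u=z^{-2}(1-\ve)e^U$, $W=-V\,d\xi/dz$ and $\omega=iA$. From now on
\begin{equation}
\ve=\frac{128\beta M^3}{5z^9},\qquad \kappa(z)=z^2\ve,\qquad\text{so that}\quad z\kappa'=-7\kappa,\quad \kappa''=56\ve .
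\end{equation}
The solution becomes
\begin{align}
g&=(1+22\ve)\Big\{-W^{-1}(dt+\omega\,d\varphi)^2+W\big[dz^2+(1-28\ve)e^U(dv^2+d\varphi^2)\big]\Big\},\label{gT}\\
2MW&=(z^2-8\kappa)U_z-(2-25\ve)z,\qquad 2M\omega=i\big[(z^2-8\kappa)U_v-2\mathcal N\big],\label{Wom}\\
d\mathcal N&=z(1+28\ve)U_v\,dz-\big[z(e^U)_z-e^U\big]dv .\label{dN}
\end{align}
Eq.~\eqref{toda} turns into $U_{vv}+(1-28\ve)(e^U)_{zz}=0$, which is the integrability condition of Eq.~\eqref{dN}.

At $\beta=0$, Kerr corresponds to $z=r-iax$ and
\[
dv=-\frac{dx}s-\frac{ia\,dr}\Delta,\quad e^{U_0}=s\Delta,\quad \mathcal N_0=z^2x-ias(z+M),\quad W_0=\frac\Sigma D,\quad \omega_0=\frac{2Mars}D .
\]
The identities above are local and algebraic in the derivatives. They therefore hold for these complex coordinates wherever $D\neq0$, with
\[
\partial_z=\frac{\Delta\partial_r-ias\,\partial_x}D,\qquad \partial_v=-\frac{s\Delta}D\,\mathsf d,\qquad \mathsf d\equiv\partial_x+ia\,\partial_r .
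\]
We perturb with one potential $\psi$, setting
\begin{equation}
U=U_0+w,\qquad w=-e^{-U_0}\psi_v=\frac{\mathsf d\psi}{D},\qquad \mathcal N=\mathcal N_0+z\psi_z-\psi .
\end{equation}
The $dv$ component of Eq.~\eqref{dN} then holds identically. The $dz$ component is $\psi_{zz}-w_v=28\ve\,\partial_vU_0$, that is,
\begin{equation}
\Delta\psi_{rr}+s\psi_{xx}=\kappa''(x\Delta-ias\varrho).\label{psi}
\end{equation}
Writing $\psi=x\kappa+ias\,y$, we arrive at
\begin{equation}
\mathcal Ly\equiv\Delta y_{rr}+(sy)_{xx}=2\kappa'-(\bar z-M)\kappa'' .\label{yeq}
\end{equation}

\paragraph{Solution.}
As in \cite{LHY}, and in \cite{KSen} for a scalar field, we generate the rational source from a kernel with a free parameter. For $n>0$ define
\begin{equation}
I(n)=\int_0^1\frac{\tau\,d\tau}{\mu\,\ell},\qquad \mu=\sqrt{n^2\tau+(1-\tau)(\sigma^2+a^2\tau)},\qquad \ell=\varrho+\mu-iax\tau .\label{I}
\end{equation}
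Direct differentiation gives
\begin{equation}
\mathcal L\frac1\ell=-\frac{2(2\varrho\mu+\mu^2+\sigma^2+a^2\tau^2)}{\ell^3}=-\frac{2\mu}\tau\frac{\partial}{\partial\tau}\frac{\tau^2}{\ell^2}.
\end{equation}
At $\tau=1$, $\ell$ equals $z_n\equiv z-M+n$. Hence $\mathcal LI=-2/z_n^2$ and $\mathcal Lz_n^{-1}=-2(2\varrho n+n^2+M^2)/z_n^3$. If $\kappa$ is replaced by $1/z_n$, the source in Eq.~\eqref{yeq} becomes $-2(2\varrho+n)/z_n^3$, and the equation is solved by $(z_n^{-1}+\frac12M^2\partial_nI)/n$. Since $\partial_n^6z_n^{-1}=720z_n^{-7}$, the solution we need is
\begin{equation}
y=\frac{8\beta M^3}{225}\,\frac{\partial^6}{\partial n^6}\Big[\frac1{nz_n}+\frac{M^2}{2n}\frac{\partial I}{\partial n}\Big]_{n=M}.\label{y}
\end{equation}
It is analytic for $r>M$ and $|x|\le1$, because $\re\ell>0$ there. At infinity it is analytic in $1/r$, with $y=y_1/r+O(r^{-2})$ for a real constant $y_1$.

The function $I$ is elementary. Put $k=n^2-\sigma^2+a^2$. The substitution $\tau\mapsto\tau/(\mu+\sigma)$ rationalizes $\int d\tau/\mu$ and $\int d\tau/(\mu\ell)$. Combining these two integrals with $\int d\ell/\ell$, we find
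\begin{equation}
a^2sI=\frac{2(k+2iax\varrho)}{d}\,{\rm artanh}\frac{d}{2(\varrho+\sigma)(n+\sigma)+k-2ia\sigma x}-\ln\frac{z_n}{\varrho+\sigma}-2ix\arctan\frac a{n+\sigma},\label{Iel}
\end{equation}
where $d^2=(k+2iax\varrho)^2-4a^2s\Delta$, and the branch is fixed by Eq.~\eqref{I}.

\paragraph{Regular form of the metric.}
The perturbation in Eq.~\eqref{gT} has poles on the ergosurface $D=0$, which we now remove by a change of coordinates. For a covector with $p_t=-E$ and $p_\varphi=L$, define
\begin{equation}
P=(r^2+a^2)E-aL,\quad T=L-asE,\quad K=sp_x^2+\frac{T^2}s,\quad K_r=\frac{P^2}\Delta-\Delta p_r^2 .
\end{equation}
In Kerr, $\Sigma g^{\mu\nu}p_\mu p_\nu=H_0\equiv K-K_r$, and $K$ is Carter's constant \cite{Carter}. A dot denotes the flow of $H_0/2$, with parameter $\lambda$. Thus $\dot z=\Delta p_r-iasp_x$ and $\dot\varphi=aP/\Delta+T/s$. We note that $P+aT=\Sigma E$ and that
\[
\mathcal V\equiv\Sigma E\,\partial_z-i\dot\varphi\,\partial_v=P\partial_r+iT\partial_x .
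\]
On the cone $H_0=0$, varying the inverse of Eq.~\eqref{gT} gives
\begin{align}
M\Sigma\,\delta g^{\mu\nu}p_\mu p_\nu={}&-z^2E\,\mathcal Vw+8\kappa E\,\mathcal VU_0-25\ve z\Sigma E^2\nonumber\\
&-\frac MD(w-28\ve)(\Sigma^2E^2-\dot z^2)+2iE\dot\varphi\,(\psi-z\psi_z).\label{HT}
\end{align}
We introduce three functions, all analytic for $r>M$:
\begin{equation}
\Pi=\mathsf d\psi=\kappa+ia\,\mathsf d(sy),\qquad Z=\tfrac12\mathsf d^2(sy),\qquad \Gamma=z\psi_x+ia\psi+8\varrho\kappa .
\end{equation}
We then add the gauge perturbation generated by $\zeta=-(z-M)\Pi\,\partial_z/(2M^2)$. This adds
\begin{equation}
\frac d{d\lambda}\Big[\frac{(z-M)\,\dot z\,\Pi}{MD}\Big]\label{gauge}
\end{equation}
to Eq.~\eqref{HT}.

To simplify the sum, let $\partial$ and $\bar\partial$ be the derivatives in the variables $(z,\bar z)$. Eq.~\eqref{psi} gives $\partial\Pi=28\ve(\bar z-M)+\frac12Dy_{rr}$. In addition, $\bar\partial\Pi=Z$ and $\psi_z=\psi_r-iasw$. On the cone,
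\[
\dot z\dot{\bar z}=\Sigma E(P-aT)-KD,\qquad \ddot z=\bar z\Sigma E^2+zE(P-aT)-(z-M)K .
\]
The coefficients of $\partial\Pi$ and $\bar\partial\Pi$ in the sum are therefore
\[
c_1=\frac{(z-M)\dot z^2-Mz^2\Sigma E^2}{MD},\qquad c_2=\frac{zE(P-aT)-(z-M)K}M .
\]
The remaining poles cancel because of the identities
\[
(\bar z-M)c_1+\frac MD(\Sigma^2E^2-\dot z^2)=\frac{\dot z^2}M-z\Sigma E^2,\qquad \Sigma E-as\dot\varphi=\frac{PD}\Delta .
\]
In particular, these reduce the coefficient of $\Pi$ to $\Sigma E^2/M+2zEP/\Delta$. The sum of Eqs.~\eqref{HT} and \eqref{gauge} is then $MH_1$, where
\begin{equation}
\boxed{\begin{aligned}
MH_1={}&\Big[\frac{z-M}M\dot z^2-z^2\Sigma E^2\Big]\frac{y_{rr}}2+\ve\Big[\frac{28\dot z^2}M-53z\Sigma E^2\Big]+\frac{\Sigma E^2}M\Pi\\
&+\frac{zE(P-aT)-(z-M)K}M\,Z+\frac{2EP}\Delta\Gamma-2aET(y-zy_r).
\end{aligned}}\label{H1}
\end{equation}

Two quadratic forms that agree on the cone differ by a multiple of $H_0$. The real metric is thus
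\begin{equation}
\Sigma\,g^{\mu\nu}p_\mu p_\nu=(1+\re\Xi)H_0+\re H_1\label{metric}
\end{equation}
for some function $\Xi$. To find it, note that the $(t,\varphi)$ block of Eq.~\eqref{gT} has determinant $-(1+16\ve)e^U$, and that $w+\zeta(U_0)=-\Pi/M^2$. This gives
\begin{equation}
2\Xi=\frac\Pi{M^2}-16\ve-\frac{{\rm tr}\,H_1}\Sigma .
\end{equation}
The trace is over that block. It replaces $(E^2,EP,ET,K,\dot z^2)$ by $(-D/\Sigma,-\Delta,as,\Sigma,0)$.

Eq.~\eqref{metric} is smooth on the ergosurface, so the field equations hold there by continuity. It is also smooth on the axis, since $K$, $T$ and $sp_x$ are smooth there. At $a=0$, Eq.~\eqref{yeq} eliminates $y$. We then recover the static solution of \cite{Sajadi}, with areal radius $r[1-\frac12\ve(r^2/M^2-r/M+23)]$.

\paragraph{Horizon and charges.}
At $r=r_+$, Eq.~\eqref{psi} integrates to $\psi=i\sigma\kappa/a+\alpha_0+\alpha_1x$. Put $\kappa_+=\kappa(r_+-ia)$ and $\alpha=(1-i\sigma/a)\kappa_+$. Since $\psi=x\kappa$ at $x=\pm1$, we have $\alpha_1=\re\alpha$ and $\alpha_0=i\im\alpha$. So $\Gamma$ takes the real constant value $r_+\alpha_1+ia\alpha_0$ on the horizon. Using $r_++ia=\sqrt{2Mr_+}\,e^{i\gamma/2}$, this value is
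\begin{equation}
\Gamma_H=\frac{16\beta}{5r_+^3}\,\frac{\sin5\gamma}{\sin\gamma}.\label{GH}
\end{equation}
The only pole of $H_1$ is therefore $2EP\Gamma_H/(M\Delta)$. It amounts to replacing $P$ by $\tilde P=P-\Gamma_HE/M$ in $H_0$. The ingoing coordinates defined by $p_r\to p_r-\tilde P/\Delta$ then make the whole metric smooth at $r_+$. This surface is a Killing horizon, with angular velocity and temperature
\begin{equation}
\Omega_H=\frac{a}{2Mr_+-\Gamma_H/M},\qquad 2\pi T_H=\frac{\sigma}{2Mr_+-\Gamma_H/M}.\label{OT}
\end{equation}

At large $r$, $\Pi=-2iaxy_1/r+O(r^{-2})$. Hence $w=O(r^{-3})$, $\delta W=O(r^{-2})$ and $\re\zeta=O(r^{-1})$. The real perturbation decays as $r^{-2}$, so the mass is $M$. Eq.~\eqref{Wom} gives $\delta\omega\simeq-3asy_1/(Mr)$, so the angular momentum is $J=Ma+\delta J$ with $\delta J=-3ay_1/(2M)$.

To compute $y_1$, set $\langle y\rangle=\int_{-1}^1sy\,dx$. Then $\langle\mathcal Ly\rangle=(\Delta\langle y\rangle'-\Delta'\langle y\rangle)'$, and $\langle\mathcal Ly\rangle=-2\langle y\rangle$ at $r_+$. We integrate Eq.~\eqref{yeq} from $r_+$ to infinity, and then integrate by parts in $x$:
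\begin{align*}
-4y_1&=\int_{-1}^1s\big[(3\sigma+iax)\kappa'-3\kappa-\sigma(\sigma+iax)\kappa''\big]_{r_+}dx\\
&=\frac{4\sigma}{a^2}\re\big[(\sigma+ia)\kappa_+\big]-\frac{2M^2}{a^2}\int_{-1}^1\kappa(r_+-iax)\,dx .
\end{align*}
Evaluating the last integral gives
\begin{equation}
\delta J=\frac{4\beta\sin\gamma}{5r_+^4}\big(1+4\cos\gamma+12\cos^2\gamma-24\cos^3\gamma-48\cos^4\gamma\big).\label{dJ}
\end{equation}
Our parameter $a$ thus differs from $J/M$. By Eq.~\eqref{OT}, it has the property that the temperature still vanishes at $a=M$.

\section{Shadow of the rotating black hole}\label{sec3}

We set $E=1$. A distant observer at inclination $\theta_o$ uses the celestial coordinates $X=-L/\sin\theta_o$ and $Y=p_\theta$ \cite{Bardeen}. These keep their usual meaning because the perturbation decays as $r^{-2}$.

In Kerr, the spherical photon orbit with angular momentum $L$ is the critical point $(r_p,0)$ of $K_r(r,p_r)$. We denote the critical value by $K_c(L)$, and a subscript $p$ means evaluation at $r_p$. Then $r_+<r_p\le4M$ and
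\begin{equation}
P_p=\frac{2r_p\Delta_p}{\varrho_p},\qquad K_c=4r_p^2\Big(1-\frac{\sigma^2}{\varrho_p^2}\Big),\qquad \frac{dK_c}{dL}=-\frac{4ar_p}{\varrho_p}.\label{kerr}
\end{equation}
The Kerr shadow is bounded by the zero set of
\begin{equation}
\Phi=(X+a\sin\theta_o)^2+Y^2-K_c(-X\sin\theta_o),
\end{equation}
which is the value of $K-K_c$ at the observer. On this curve, Eq.~\eqref{kerr} gives
\begin{equation}
|\nabla\Phi|=\frac4{\varrho_p}\sqrt{Mr_p(r_p^2-a^2\cos^2\theta_o)} .\label{grad}
\end{equation}
The ray that reaches a boundary point at $\lambda=0$ obeys
\begin{equation}
\dot r=\sqrt{\mathcal R},\quad \mathcal R=P^2-K_c\Delta,\qquad \dot x^2=K_cs-T^2,\quad x(0)=\cos\theta_o,\quad \dot x(0)=-Y\sin\theta_o .\label{ray}
\end{equation}

For $\beta\ne0$, light rays follow the Hamiltonian $\frac12(K-K_r+\re H_1)$. We cannot assume that it separates, so we must follow the change of Carter's constant along the ray. We do this by an argument of Melnikov type \cite{Melnikov}, using two known results. First, the trapped null geodesics of a subextremal Kerr black hole form a manifold that is normally hyperbolic to every order \cite{Dyatlov}. Second, such a manifold and its unstable manifold persist under small smooth perturbations and depend differentiably on them \cite{Fenichel}. The shadow boundary is the intersection of the unstable manifold with the observer's sky.

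Let $h(r,x,p_x)$ be $\re H_1$ evaluated at $\Delta p_r=\sqrt{\mathcal R(r)}$, and consider $\Psi=K_r-K_c(L)$. The radial Kerr motion is generated by $-K_r/2$. Therefore, to first order,
\begin{equation}
\frac{d\Psi}{d\lambda}=\tfrac12\{K_r,\re H_1\}=\dot r\,\partial_rh .\label{drift}
\end{equation}
The function $\Psi$ vanishes on the unperturbed unstable manifold. Its first-order value on the perturbed one is thus $d\Psi$ applied to the displacement of that manifold. Near the trapped set this displacement is bounded, while $d\Psi$ tends to zero. So the first-order value of $\Psi$ vanishes as $\lambda\to-\infty$.

We integrate Eq.~\eqref{drift} up to an observer at $r_o$ and use the null condition $K=K_r-h$. This yields
\begin{equation}
\big[K-K_c(L)\big]_{o}=-h_o+\int_{r_p}^{r_o}\partial_rh\,dr .\label{dK}
\end{equation}
Letting $r_o\to\infty$ and dividing by Eq.~\eqref{grad}, we obtain the outward normal displacement of the shadow boundary at fixed $M$ and $a$:
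\begin{equation}
\boxed{\ \delta n=\frac{r_p-M}{4\sqrt{Mr_p(r_p^2-a^2\cos^2\theta_o)}}\Big[-h_\infty+\int_{r_p}^\infty\partial_rh\,dr\Big].\ }\label{main}
\end{equation}
The derivative is taken at fixed $(x,p_x)$ and then evaluated on the Kerr ray \eqref{ray}. By Eqs.~\eqref{y}, \eqref{Iel} and \eqref{H1}, $h$ is an elementary function.

The limit $r_o\to\infty$ exists for the following reason. Since $w=O(r^{-3})$, both Eq.~\eqref{HT} and the bracket in Eq.~\eqref{gauge} are analytic in $1/r$ at infinity. The operator $\sqrt{\mathcal R}\,\partial_r$ preserves this property. Hence $h$ is analytic in $1/r$ there.

\paragraph{Equatorial edges.}
For $\theta_o=\pi/2$ and $Y=0$, the ray stays at $x=p_x=0$, and the bracket in Eq.~\eqref{main} reduces to $-h(r_p)$. On the circular orbit, $\dot z=\ddot z=0$ and $aT=r^2(3M-r)/(2M)$. The prograde and retrograde edges therefore move by
\begin{equation}
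\delta n_\pm=\frac{r-M}{4(Mr)^{3/2}}\Big[\frac{r^4}2y_{rr}+53r\kappa-\frac{r^2}M(\Pi-rZ)-\frac{4r\Gamma}{r-M}+\frac{r^2(3M-r)}M(y-ry_r)\Big],\label{edge}
\end{equation}
evaluated at $x=0$ and $r=2M[1+\cos(\frac23\arccos(\mp a/M))]$. The width of the shadow changes by $\delta n_++\delta n_-$, which is an elementary function of the spin.

At $a=0$ we have $r=3M$, $\Pi=\kappa$, $Z=-y$ and $\Gamma=19M\kappa$. Eq.~\eqref{yeq} reduces the bracket to $-195M\kappa$, so
\begin{equation}
\delta n=-\frac{832\sqrt3}{6561}\frac\beta{M^5},\label{static}
\end{equation}
in agreement with \cite{SPM}.

\paragraph{Approach to extremality.}
We now estimate Eq.~\eqref{main} uniformly. The expression is linear in $\beta$, so we may set $M=\beta=1$. Below, $C$ denotes constants independent of $a$, $\theta_o$ and $r_p$.

On $r\ge5$, $h$ is smooth in $1/r$ and in the remaining variables, up to and including $a=1$. These variables range over a compact set, so this region and $h_\infty$ contribute at most $C$ to the bracket.

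For $r\le5$ we use Eq.~\eqref{I}. At $n=1$ we have $\mu\ge\sqrt\tau$ and $|\ell|\ge\varrho+\sqrt\tau$. Also $|\partial_x\ell|\le|\ell|$, and $\partial_n\mu=n\tau/\mu$ implies $|\partial_n^m\mu|\le C\mu$. Derivatives in $n$ and $x$ therefore do not worsen the bound on the integrand. For each fixed $l$,
\begin{equation}
|\partial_r^m\partial_x^ly|\le C+C\int_0^1\frac{\sqrt\tau\,d\tau}{(\varrho+\sqrt\tau)^{m+1}}\le
\begin{cases}C,&m=0,1,\\ C(1+|\ln\varrho|),&m=2,\\ C/\varrho,&m=3.\end{cases}\label{est}
\end{equation}

Along the ray, $K$, $T$ and $\dot x$ are bounded. Eq.~\eqref{kerr} and $P=P_p+r^2-r_p^2$ give $\sqrt{\mathcal R}\le P\le C\varrho$. Moreover $\sqrt{\mathcal R}$ increases with $r$, because $\mathcal R=(r-r_p)^2(r^2+2r_pr+{\rm const})$.

We split $h=2\Gamma_HP/\Delta+\tilde h$. The part of $\tilde h$ that contains $\Gamma$ is
\[
\frac{2P}{r-r_-}\,\re\int_0^1\Gamma_r\big(r_++\tau(r-r_+),x\big)\,d\tau ,
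\]
and its $r$-derivative is at most $C/\varrho$ by Eq.~\eqref{est}. All other terms of $\tilde h$ are polynomial in $\sqrt{\mathcal R}$ and contain at most two $r$-derivatives of $y$. Hence
\[
|\partial_r\tilde h|\le\frac C\varrho+C(1+|\ln\varrho|)\,\partial_r\sqrt{\mathcal R},\qquad \int_{r_p}^5|\partial_r\tilde h|\,dr\le C(1+|\ln\varrho_p|).
\]
The term $2\Gamma_HP/\Delta$ depends only on $r$ and integrates exactly. The bracket in Eq.~\eqref{main} is thus
\begin{equation}
-\frac{4r_p\Gamma_H}{\varrho_p}+O(1+|\ln\varrho_p|).\label{br}
\end{equation}

It remains to bound the prefactor. The quantity $r_p^2-a^2\cos^2\theta_o$ can approach zero only if $\varrho_p\to0$. In that limit $a\to1$, because $\sigma<\varrho_p$, and $L\to2$. The inequality $T^2\le K_c\sin^2\theta_o\le4r_p^2\sin^2\theta_o$ then gives $\liminf\sin\theta_o\ge\sqrt3-1$. So the square root in Eq.~\eqref{main} stays away from zero. Restoring units, we have proved
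\begin{equation}
|\delta n|\le C\,\frac{|\beta|}{M^5}\quad\text{for all $0\le a<M$, all inclinations and all boundary points.}\label{uniform}
\end{equation}

The same estimates give the limit $a\to M$. At points where $r_p$ tends to a value above $M$, dominated convergence gives Eq.~\eqref{main} with $\sigma=0$. The points with $r_p\to M$ form the straight side $L=2M$ of the extremal Kerr shadow. There Eqs.~\eqref{GH} and \eqref{br} give $\delta n\to-16\beta/(5M^5\sin\theta_o)$, which does not depend on $Y$. The side therefore remains straight, and it lies at
\begin{equation}
X=-\frac1{\sin\theta_o}\Big(2M-\frac{16\beta}{5M^5}\Big).\label{line}
\end{equation}
By Eq.~\eqref{OT}, this is the line $L/E=1/\Omega_H$.

\paragraph{Comparison at fixed mass and angular momentum.}
To compare with the Kerr black hole of the same $M$ and $j=J/M^2$, we put $a=jM-\delta J/M$. The displacement becomes
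\begin{equation}
\delta n_J=\delta n+\frac{\delta J}{M|\nabla\Phi|}\Big[\frac{8ar_p^2}{\varrho_p^2}+\frac{4r_p(L-2a)}{\varrho_p}-2(L-a\sin^2\theta_o)\Big],
\end{equation}
where the bracket is $\partial_a\Phi$. Eq.~\eqref{dJ} gives $\delta J=\frac45\beta M^{-4}[1+O(\sigma/M)]$. Together with Eq.~\eqref{uniform} and $\sigma<\varrho_p$, this implies
\begin{equation}
\delta n_J=\frac{8\beta}{5M^4(r_p-M)\sin\theta_o}+O\Big(\frac\beta{M^5}\Big)\qquad\text{as } r_p\to M .\label{div}
\end{equation}

By Eq.~\eqref{kerr}, $\sigma/\varrho_p=\sqrt{1-K_c/(4r_p^2)}$. For an equatorial observer, $K_c\to M^2+Y^2$ on the straight side. The product $\sigma\,\delta n_J$ is uniformly bounded and tends to zero away from that side, so we may also integrate it along the boundary. As $j\to1$, the displacement of the straight side and the change of the shadow area $\mathcal A$ are therefore
\begin{equation}
\delta n_J\sim\frac{4\beta}{5M^6}\sqrt{\frac{3M^2-Y^2}{1-j^2}},\qquad \delta\mathcal A\sim\frac{6\pi\beta}{5M^4\sqrt{1-j^2}} .\label{profile}
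\end{equation}
Comparison with Eq.~\eqref{static} shows that the effect changes sign with spin. A positive $\beta$ shrinks the shadow of a slowly rotating black hole, but it enlarges the edge-on shadow of a nearly extremal one. Eq.~\eqref{uniform} shows that the divergence comes entirely from the shift of the extremal spin to $j=1+4\beta/(5M^6)$.

\section{Slowly rotating AdS black hole and its shadow}\label{sec4}

We now take $\Lambda=-8\pi p\le0$ and work to first order in $J$, with
\begin{equation}
ds^2=-Nf\,dt^2+\frac{dr^2}f+r^2\big[d\theta^2+\sin^2\theta\,(d\varphi-\Omega(r)\,dt)^2\big].
\end{equation}
The static functions follow from Eqs.~(3.7) and (3.8) of \cite{Sajadi}:
\begin{gather}
N=1-\beta\Big(\frac{896\Lambda M^2}{r^6}+\frac{3584M^3}{r^9}\Big),\qquad Nf=f_0+\beta f_1,\qquad f_0=1-\frac{2M}r-\frac{\Lambda_er^2}3,\nonumber\\
f_1=\frac{1024M^3}{r^9}-\frac{1408M^4}{r^{10}}-\frac{128\Lambda M^2}{r^6}-\frac{640\Lambda M^3}{3r^7},\qquad \Lambda_e=\Lambda+\frac{32}9\beta\Lambda^4 .
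\end{gather}

To find $\Omega$, we collect the terms of the action that are quadratic in it. The surfaces of constant $r$ are locally $\mathbb R\times S^2$. Their extrinsic curvature $\mathsf K$ contains $\Omega$ only through an off-diagonal entry of size $e=r\Omega'\sin\theta/(2\sqrt N)$. Up to total derivatives, $R$ contributes $2e^2$.

The term $\beta\mathcal G^2$ acts as $\phi\,\mathcal G$, where $\phi=2\beta(48M^2/r^6+8\Lambda^2/3)$. By the Gauss-Bonnet-Chern formula, its dependence on $\Omega$ is that of $-8\sqrt f\,\phi'\det\mathsf K$, namely $-8f\phi'e^2/r$. Finally, the radial electric and magnetic parts of the Weyl tensor are $-2M/r^3$ and $\pm\Omega'\cos\theta$, so $\mathcal P^2=(48M\Omega'\cos\theta/r^3)^2$. After the angular integration, the quadratic action is proportional to
\begin{equation}
\int dr\,\frac{r^4\Omega'^2}{\sqrt N}\Big[1+\frac{2304\beta M^2f_0}{r^8}-\frac{2304\beta M^2}{r^8}\Big].\label{red}
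\end{equation}
Its Euler-Lagrange equation integrates to
\begin{equation}
\Omega=\frac{2J}{r^3}\Big[1+\frac{704\beta M^3}{r^9}+\frac{320\beta\Lambda M^2}{3r^6}\Big].\label{Om}
\end{equation}

At $\Lambda=0$, Eq.~\eqref{Om} gives $\Omega_H=J[1+13\beta/(4M^6)]/(4M^3)$. The same value follows from Eqs.~\eqref{OT} and \eqref{dJ}, which were derived independently. Ref.~\cite{SPM} has $35/44$ in place of $13/4$. We recover its first-order solution exactly if we omit the last term of Eq.~\eqref{red}, which is the contribution of $\mathcal P^2$.

A photon with $E=1$ and total angular momentum $L_{\rm tot}$ turns where $L_{\rm tot}^2=r^2(1-\Omega L)^2/(Nf)$. The critical rays therefore have $L_{\rm tot}=R_s(1-\Omega_pL)$. Here $R_s^{-2}$ is the maximum of $Nf/r^2$, attained at $r_p$, and $\Omega_p=\Omega(r_p)$. We find
\begin{align}
r_p&=3M-\frac{2816\beta}{6561M^5}+\frac{832\beta\Lambda}{243M^3},\\
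\frac1{R_s^2}&=\frac1{27M^2}-\frac{\Lambda_e}3+\frac{128\beta}{3^{12}M^8}\big(13-126\Lambda M^2\big),\label{Rs}\\
\Omega_p&=\frac{2J}{27M^3}\Big[1+\frac{64\beta}{3^9M^6}\big(143-1008\Lambda M^2\big)\Big].
\end{align}
Consider an observer with zero angular momentum at $r_o>r_p$. Let $(X,Y)$ be the transverse direction cosines of a ray, multiplied by $r_o/\sqrt{N f}\,|_{r_o}$. The shadow is bounded by the circle
\begin{equation}
\big[X-R_s^2\,(\Omega_p-\Omega(r_o))\sin\theta_o\big]^2+Y^2=R_s^2 .
\end{equation}
Eq.~\eqref{Rs} replaces the numerically tabulated radii of \cite{HL}. At fixed $M$ and $\Lambda_e\le0$, a positive $\beta$ always reduces $R_s$.

\section{Energy emission rate}\label{sec5}

The customary high-frequency estimate identifies the limiting absorption cross-section with the shadow area \cite{Wei}:
\begin{equation}
\frac{d^2E}{dt\,d\omega}\propto\frac{\mathcal A\,\omega^3}{e^{\omega/T_H}-1},
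\end{equation}
where $\omega$ now denotes the frequency. For $\Lambda=0$, our results give both inputs at every spin:
\begin{equation}
\mathcal A=\mathcal A_{\rm Kerr}(M,a)+\oint\delta n\,dl,\qquad T_H=\frac{\sigma}{4\pi Mr_+}(1+\eta),\qquad \eta=\frac{8\beta\sin5\gamma}{5M^2r_+^4\sin\gamma}.\label{eta}
\end{equation}
At fixed $M$ and $a$, the peak frequency is thus multiplied by $1+\eta$. For a static black hole it rises by the fraction $\beta/(2M^6)$, while the area falls by the fraction $1664\beta/(3^9M^6)$.

The temperature also provides a check of Sec.~\ref{sec2} at every spin. At fixed $T_H$ and $\Omega_H$, the correction to the free energy is obtained by evaluating the extra term of the action on Kerr \cite{RS}:
\begin{equation}
\delta G=-\frac\beta8\,\re\int_{r_+}^\infty dr\int_{-1}^1dx\,\Sigma\Big(\frac{48M^2}{z^6}\Big)^2=-\frac{2\beta\sin5\gamma}{5Mr_+^4\sin\gamma}.
\end{equation}
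This is homogeneous of degree five in $(T_H,\Omega_H)$, so the mass changes by $-4\delta G$. By Eq.~\eqref{OT}, our black hole has the same $T_H$ and $\Omega_H$ as a Kerr black hole of mass $M(1-\eta)$. Consistency requires $M\eta=-4\delta G$, and Eq.~\eqref{eta} satisfies this identically.

\section{Plasma effects on the shadow}\label{sec6}

In a cold plasma, rays obey $g^{\mu\nu}p_\mu p_\nu+\omega_p^2=0$. In Kerr the motion separates when $\Sigma\omega_p^2=\nu_r(r)+\nu_x(x)$ \cite{PT}. For $\Lambda=0$ we take
\begin{equation}
\Sigma\,\omega_p^2=\nu_r(r)+\nu_x(x)+\nu_1(r,x).
\end{equation}
All three functions are smooth. The first two need not be small, while $\nu_1$ is an arbitrary term of order $\beta$.

We again set $E=1$. After division by $1+\re\Xi$, Eq.~\eqref{metric} gives the constraint
\begin{equation}
(K+\nu_x)-(K_r-\nu_r)+h^{\rm pl}=0,\qquad h^{\rm pl}=\re\big[H_1-(\nu_r+\nu_x)\Xi\big]+\nu_1 .
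\end{equation}
Assume that, for the relevant values of $L$, the function $P^2/\Delta-\nu_r$ attains its minimum $K_c^{\rm pl}(L)$ on $(r_+,r_o]$ at a single interior point $r_p$, and that this minimum is nondegenerate. The radial motion is then hyperbolic at $r_p$ and the angular motion is integrable. The trapped set is therefore normally hyperbolic, and the derivation of Eq.~\eqref{dK} applies with $K+\nu_x$ and $K_r-\nu_r$ in place of $K$ and $K_r$. The boundary rays at the observer satisfy
\begin{equation}
p_\theta^2+\Big(\frac L{\sin\theta_o}-a\sin\theta_o\Big)^2+\nu_x(\cos\theta_o)=K_c^{\rm pl}(L)-h^{\rm pl}_o+\int_{r_p}^{r_o}\partial_rh^{\rm pl}\,dr,
\end{equation}
where $h^{\rm pl}$ is evaluated at $\Delta p_r=[P^2-\Delta(K_c^{\rm pl}+\nu_r)]^{1/2}$.

For the static AdS black hole with the refractive index $\sqrt{1-\rho/r}$ used in \cite{HL}, $R_s^2$ is the minimum of $r(r-\rho)/(Nf)$. The shift of the minimum point does not affect the minimum value at first order. Hence
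\begin{equation}
\frac{\delta R_s}{R_s}=-\frac{\beta f_1(r_p)}{2f_0(r_p)}
\end{equation}
at fixed $M$, $\Lambda_e$ and $\rho$, where $r_p$ is the radius of the photon sphere in the plasma at $\beta=0$.

\section{Conclusion}

We reduced the first-order EBR field equations around Kerr to one scalar equation and solved it in a form that can be estimated uniformly in the spin. This gave the shadow boundary for every spin and inclination, with elementary expressions at the equatorial edges. In terms of the parameter $a$, the correction remains bounded up to extremality, and the straight side of the shadow moves rigidly to $L/E=2M-16\beta/(5M^5)$. At fixed $M$ and $J$, the correction on that side grows as $(1-j^2)^{-1/2}$, with the sign opposite to the static one. We also found the slowly rotating AdS shadow, including the Pontryagin contribution, and extended the results to the emission rate and to a plasma.

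Our AdS results stop at first order in spin. Our uniform bound concerns the first-order displacement, and it says nothing about higher orders in $\beta$. Nor do we claim that the horizon is smooth at exact extremality, where higher-curvature terms can produce singular tidal forces \cite{HKRS}.

\end{document}
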